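\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\rep}{\mathrm{rep}}
\newcommand{\rrep}{\overline{\mathrm{rep}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ga}{\varGamma}
\newcommand{\oGa}{\overline{\varGamma}}

\begin{document}

\begin{abstract}
For a strongly locally finite quiver $Q$, Paquette determined the
Auslander-Reiten components of the category $\rrep(Q)$ of finite extensions
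of finitely co-presented by finitely presented representations. He also showed
that they remain components in the category $\rep(Q)$ of all locally finite
dimensional representations. We give a short proof of both statements over an
arbitrary field, starting, as he does, from the work of Bautista, Liu and
Paquette on finitely presented representations. One pullback compares
$\rrep(Q)$ with $\rep(Q)$, and one pushout locates the irreducible morphisms
of $\rrep(Q)$.
\end{abstract}

\title[Auslander-Reiten components of an infinite quiver]
{On Paquette's description of the Auslander-Reiten components of an infinite quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

When a quiver $Q$ is infinite, an almost split sequence of representations may
have end terms of different kinds: the last is finitely presented, while the
first is finitely co-presented. For $Q$ strongly locally finite, Bautista, Liu
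and Paquette \cite{BLP} constructed these sequences in $\rep(Q)$ and described
the Auslander-Reiten quiver of the subcategory $\rep^+(Q)$ of finitely
presented representations. Paquette proved in \cite{Pa1} that there are no
other almost split sequences. In \cite{Pa2}, he introduced a Hom-finite abelian
subcategory $\rrep(Q)$ containing all of them. The main result of that paper
lists the shapes of the Auslander-Reiten components of $\rrep(Q)$ and states
that each is an Auslander-Reiten component of $\rep(Q)$; see
\cite[Theorems 5.7, 5.8, 5.10 and 6.6]{Pa2}. Over an algebraically closed
field, the remaining components of $\rep(Q)$ were later described in
\cite{Pa3}, which relies on \cite{Pa2} for those of $\rrep(Q)$.

\smallskip

This note gives a simpler proof of the main result of \cite{Pa2} in its full
generality. The original proof has two difficult steps. One is that an
irreducible morphism between indecomposable objects of $\rep(Q)$ cannot enter
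or leave $\rrep(Q)$. This is proved there by a case analysis and two inverse
limit arguments; we derive it from a single pullback. The other is that an
irreducible morphism between indecomposable objects of $\rrep(Q)$ has a
finitely co-presented domain or a finitely presented co-domain. This is proved
there by truncating the representations while keeping them indecomposable and
the morphism irreducible, and then computing an Auslander-Reiten translate over
the truncated quiver. We simply factor the morphism through a pushout. Apart
from general Auslander-Reiten theory and the locality of endomorphism algebras,
we import only Theorems \ref{BLP1} and \ref{BLP2} below, which come from
\cite{BLP} and are inputs of \cite{Pa2} as well. Theorem \ref{BLP2} plays no
role in the two steps just described. No result of \cite{Pa1,Pa2,Pa3} is used.

\smallskip

Section 1 collects the background. In Section 2, we restate the definition of
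$\rrep(Q)$ in a form that makes its basic properties evident. Section 3
contains the pullback, and ends with the theorem that the components of
$\rrep(Q)$ are components of $\rep(Q)$ (Theorem \ref{components}). Section 4
contains the pushout. In Section 5, we read off the shapes of the components
(Theorems \ref{nonregular} and \ref{regular}).

\section{Background on representations of quivers}

Fix a field $k$ and a \emph{strongly locally finite} quiver $Q$: each vertex
meets finitely many arrows, and any two vertices are joined by finitely many
paths. We work in the abelian category $\rep(Q)$ of representations $M$ with
all $M(x)$ finite dimensional. Its indecomposable objects have local
endomorphism algebras \cite{GR}. The projective $P_x$ and the injective $I_x$
at a vertex $x$ satisfy
\begin{equation}\label{yoneda}
\Hom(P_x,M)\cong M(x),\qquad \Hom(M,I_x)\cong M(x)^*,
\end{equation}
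naturally in $M$. The cokernels of morphisms between finite direct sums of the
$P_x$ form the full subcategory $\rep^+(Q)$, and the kernels of morphisms
between finite direct sums of the $I_x$ form $\rep^-(Q)$. The word ``dually''
refers to the pointwise duality $\rep(Q)\to\rep(Q^{\rm op})$, which exchanges
these two notions.

\smallskip

We identify a set of vertices $F$ with the full subquiver it spans, and write
$M_F$ and $f_F$ for restrictions to $F$, extended by zero when convenient.
Restriction is exact. If $F$ is successor-closed, then $M_F$ is a
sub-representation of $M$. Let $F^+$ and $F^-$ be the sets of successors and of
predecessors of $F$, both containing $F$. Call $F$ \emph{convex} if
$F=F^+\cap F^-$. For finite sets $F$ and $G$, the set $F^+\cap G^-$ is finite.
Hence every finite set lies in a finite convex one, and
\begin{equation}\label{supports}
\supp M\cap\supp N\ \text{ is finite for } M\in\rep^+(Q),\ N\in\rep^-(Q).
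\end{equation}

Let $\C$ be a full additive subcategory of $\rep(Q)$ closed under kernels and
cokernels, hence under direct summands. A morphism is \emph{irreducible} in
$\C$ if it is not a section, not a retraction, and not the composite in $\C$ of
a non-section followed by a non-retraction. For $X,Y$ indecomposable, the
radical morphisms out of $X$ are the non-sections and those into $Y$ are the
non-retractions. Thus $\irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$ is the space of
non-isomorphisms modulo those that are not irreducible. The
\emph{Auslander-Reiten quiver} $\Ga_\C$ has the isomorphism classes of
indecomposable objects as vertices. It has an arrow $X\to Y$ when
$\irr(X,Y)\ne0$, valued by the dimensions of $\irr(X,Y)$ over the residue
division algebras $k_X$ and $k_Y$ of $\End(X)$ and $\End(Y)$. A valuation
$(d,d)$ is read as $d$ parallel arrows, and $(1,1)$ is called \emph{trivial}.
The translation $\tau$ is given by the almost split sequences
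$0\to\tau Z\to E\to Z\to0$.

We use the following standard facts; see \cite[Section 2]{AR} and
\cite{Liu}. An irreducible morphism is injective or surjective. An almost split
sequence is determined by either end term, and its two morphisms are
irreducible. A short exact sequence is almost split as soon as its epimorphism
is right almost split and its first term has a local endomorphism algebra.
Finally, if $\C$ is Hom-finite, one has the \emph{mesh property}: the immediate
successors of $\tau Z$ and the immediate predecessors of $Z$ are both the
indecomposable summands $Y$ of $E$; the multiplicity of $Y$ in $E$ is
$\dim_{k_Y}\irr(Y,Z)$; and $\tau Z\to Y$ is trivially valued if and only if
$Y\to Z$ is.

\begin{Theo}[{\cite[Section 1 and (2.8)]{BLP}}]\label{BLP1}
The categories $\rep^+(Q)$ and $\rep^-(Q)$ are Hom-finite and closed under
kernels, cokernels and extensions in $\rep(Q)$. Their intersection consists of
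the finite dimensional representations. Every indecomposable object of
$\rep^+(Q)$ other than the $P_x$ ends, and every indecomposable object of
$\rep^-(Q)$ other than the $I_x$ starts, an almost split sequence of $\rep(Q)$.
\end{Theo}

Write $\Ga^+$ and $\Ga^-$ for the Auslander-Reiten quivers of $\rep^+(Q)$ and
$\rep^-(Q)$. A non-projective vertex of $\Ga^+$ is \emph{pseudo-projective} if
its translate in $\rep(Q)$ is infinite dimensional. A \emph{section} of a
component is a connected convex subquiver without oriented cycles that meets
each $\tau$-orbit once. It is \emph{left-most} if $\tau$ is defined nowhere on
it, and \emph{right-most} if $\tau^{-1}$ is defined nowhere on it.

For $1\le n\le\infty$, let $\W_n$ be the trivially valued translation quiver
whose vertices are the pairs of integers $[i,j]$ with $1\le i\le j\le n$, with
$$[i,j]\to[i,j+1],\qquad [i,j]\to[i+1,j],\qquad \tau[i,j]=[i-1,j-1]$$
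whenever these pairs are vertices. The $\W_n$ with $n$ finite are the
\emph{wings}, while $\W_\infty$ is $\N\A_\infty$ with a right-infinite path as
its left-most section.

\begin{Theo}[{\cite[(4.6) and (4.14)]{BLP}}]\label{BLP2}
Let $Q$ be connected and infinite.
\begin{enumerate}[$(1)$]
\item The $P_x$ form a left-most section of a component of $\Ga^+$. If $Q$ has
no right-infinite path, this component is $\N Q^{\rm op}$. Otherwise, it is a
predecessor-closed subquiver of $\N Q^{\rm op}$ whose infinite dimensional
vertices form a right-most section.
\item Let $\Delta$ be a component of $\Ga^+$ containing no $P_x$ and no $I_x$.
If $\Delta$ has a pseudo-projective vertex, then $\Delta\cong\W_n$ for some
$n\le\infty$. If not, then either $\Delta$ has only finite dimensional vertices
and is $\Z\A_\infty$, or it has an infinite dimensional vertex and is
$\N^-\A_\infty$ with a left-infinite path as its right-most section.
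\end{enumerate}
\end{Theo}

\section{Finite extensions and their cores}

Following \cite{Pa2}, call an exact sequence $0\to L\to M\to N\to0$ a
\emph{finite extension} if only finitely many arrows $\alpha$ satisfy
$M(\alpha)\neq0$ and $(L\oplus N)(\alpha)=0$. The middle terms of the finite
extensions with $L\in\rep^+(Q)$ and $N\in\rep^-(Q)$ form the full subcategory
$\rrep(Q)$, which contains $\rep^+(Q)$ and $\rep^-(Q)$. The aim of this section
is to describe it by restrictions alone. We say that a finite convex set $F$ is
a \emph{core} of $M\in\rep(Q)$ if
\begin{enumerate}[(a)]
\item $M_{F^+}\in\rep^+(Q)$ and $M_{F^-}\in\rep^-(Q)$;
\item each vertex or arrow on which $M$ is non-zero belongs to one of the
subquivers $F^+$ and $F^-$.
\end{enumerate}

\begin{Lemma}\label{core}
A representation lies in $\rrep(Q)$ if and only if it has a core. In this case,
every sufficiently large finite convex set is a core.
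\end{Lemma}

\begin{proof}
Take a finite extension as above with $L\in\rep^+(Q)$ and $N\in\rep^-(Q)$. A
sufficiently large finite convex set $F$ contains the exceptional arrows
$\alpha$, and satisfies $\supp L\subseteq F^+$ and $\supp N\subseteq F^-$. This
gives (b). Moreover, $M_{F^+}$ is an extension of the finite dimensional
representation $N_F$ by $L$, so it lies in $\rep^+(Q)$. The rest of (a) is dual.

Conversely, let $F$ be a core of $M$. In the exact sequence
$$0\to M_{F^+}\to M\to M_{F^-\setminus F}\to0,$$
the last term is $M_{F^-}/M_F\in\rep^-(Q)$. An exceptional arrow must enter
$F^+$ from outside. By (b) it belongs to $F^-$, so it ends in $F$. There are
finitely many such arrows.
\end{proof}

\begin{Prop}\label{basic}
\begin{enumerate}[$(1)$]
\item The category $\rrep(Q)$ is closed under finite direct sums, kernels and
cokernels, and the duality takes it to $\rrep(Q^{\rm op})$.
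\item If $F$ is a core of $M$ and of $N$, then a morphism $N\to M$ is the same
as a pair of morphisms $N_{F^+}\to M_{F^+}$ and $N_{F^-}\to M_{F^-}$ agreeing
on $F$.
\item An object of $\rrep(Q)$ whose support lies in $G^+$ for a finite set $G$
belongs to $\rep^+(Q)$. The same holds for $G^-$ and $\rep^-(Q)$.
\end{enumerate}
In particular, $\rrep(Q)$ is abelian and Hom-finite, hence Krull-Schmidt.
\end{Prop}

\begin{proof}
The notion of a core is self-dual. Any two objects $M,N$ of $\rrep(Q)$ have a
common core. As restriction is exact, it is also a core of $M\oplus N$ and of
the kernel and cokernel of any morphism $M\to N$. This proves (1). Statement
(2) follows from (b), and gives Hom-finiteness by (a). For (3), choose a core
containing $G$.
\end{proof}

We denote the Auslander-Reiten quiver of $\rrep(Q)$ by $\oGa$.

\section{Comparison with the Auslander-Reiten quiver of $\rep(Q)$}

We now show that $\rrep(Q)$ and $\rep(Q)$ have the same Auslander-Reiten theory
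around any object of $\rrep(Q)$. The first lemma is a familiar instance of
algebraic compactness. It does the work of the inverse limit arguments in
\cite{Pa2,Pa3}.

\begin{Lemma}\label{compact}
If a morphism $f:M\to N$ in $\rep(Q)$ is not a section, then $f_F$ is not a
section for any sufficiently large finite set $F$. The same holds for
retractions.
\end{Lemma}

\begin{proof}
A left inverse of $f$ is a solution of the equations $r_xf_x=1$ for the
vertices $x$, and $r_yN(\alpha)=M(\alpha)r_x$ for the arrows $\alpha:x\to y$.
In the matrix entries of the $r_x$, this is a linear system in which each
equation has finitely many terms. Such a system is solvable unless $0=1$ is a
finite linear combination of its equations. Indeed, if it is not, some linear
functional on the space of affine forms kills the equations and sends $1$ to
$1$, and its values on the unknowns are a solution. So finitely many equations
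are already inconsistent, and any $F$ containing the corresponding vertices and
arrows will do. The second statement is dual.
\end{proof}

The next lemma moves a representation into a subcategory without changing it on
a given finite set. A related pullback, along finitely presented approximations
of a cokernel, is used in \cite[Section 3]{Pa3}.

\begin{Lemma}\label{approx}
Let $\C$ be $\rep^-(Q)$ or $\rrep(Q)$, and let $F$ be a finite set of vertices.
Every morphism $v:X\to N$ in $\rep(Q)$ with $N\in\C$ factors as
$$X\xrightarrow{\ w\ }X'\xrightarrow{\ v'\ }N$$
with $X'\in\C$ and $w_F$ an isomorphism.
\end{Lemma}

\begin{proof}
We may enlarge $F$ so that it is convex. Then the $(P_x)_F$ and $(I_x)_F$ with
$x\in F$ are the indecomposable projective and injective representations of
$F$. For $Y\in\rep(Q)$, let $RY$ be the representation co-induced from $Y_F$,
that is,
$$RY(z)=\Hom((P_z)_F,Y_F).$$
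Restricting morphisms $P_z\to Y$ to $F$ gives a natural morphism
$\eta_Y:Y\to RY$. By \eqref{yoneda} for $Q$ and for $F$, it is bijective at the
vertices of $F$, and at all vertices when $Y=I_x$ with $x\in F$. As $RY$ is a
left exact functor of $Y_F$, an injective co-presentation of $Y_F$ over $F$
shows that $RY\in\rep^-(Q)$. Form the pullback
$$\xymatrix{X'\ar[r]^{v'}\ar[d] & N\ar[d]^{\eta_N}\\ RX\ar[r]^{Rv} & RN.}$$
Being the kernel of a morphism $N\oplus RX\to RN$, the object $X'$ lies in
$\C$. The pair $(v,\eta_X)$ defines $w:X\to X'$ with $v'w=v$. On $F$, both
vertical morphisms and $\eta_X$ are isomorphisms, and hence so is $w$.
\end{proof}

\begin{Prop}\label{irreducible}
Let $\C$ be $\rep^-(Q)$ or $\rrep(Q)$. A morphism $f:M\to N$ with $N\in\C$ is
irreducible in $\rep(Q)$ if and only if $M\in\C$ and $f$ is irreducible in $\C$.
\end{Prop}

\begin{proof}
Let $f$ be irreducible in $\rep(Q)$. Choose a finite $F$ such that $f_F$ is not
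a retraction, and write $f=f'w$ as in Lemma \ref{approx}. Then $f'$ is not a
retraction, since $f'_F$ is not. So $w$ is a section and $M\in\C$. As $\C$ is
full, $f$ is irreducible in $\C$.

Conversely, let $M\in\C$, and suppose that $f=vu$ in $\rep(Q)$ with $u$ not a
section and $v$ not a retraction. Choose a finite $F$ such that the same is
true of $u_F$ and $v_F$, and write $v=v'w$ as in Lemma \ref{approx}. Then
$f=v'(wu)$ is a factorization in $\C$. Restriction to $F$ shows that $wu$ is
not a section and $v'$ is not a retraction.
\end{proof}

The two lemmas also deal with almost split sequences. In particular, they
recover the result of \cite{Pa1} mentioned in the introduction.

\begin{Prop}\label{sequences}
Every almost split sequence $0\to T\to E\to Z\to0$ of $\rep(Q)$ has
$T\in\rep^-(Q)$, $Z\in\rep^+(Q)$ and $E\in\rrep(Q)$. If $\C$ is $\rep^+(Q)$,
$\rep^-(Q)$ or $\rrep(Q)$, then the almost split sequences of $\C$ are those of
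$\rep(Q)$ that lie in $\C$.
\end{Prop}

\begin{proof}
Choose a finite $F$ on which $T\to E$ is not a section. Lemma \ref{approx},
applied to $T\to0$, gives $w:T\to T'$ with $T'\in\rep^-(Q)$ and $w_F$
invertible. Then $w$ cannot factor through $T\to E$, so it is a section and
$T\in\rep^-(Q)$. Dually, $Z\in\rep^+(Q)$. Since $E\to Z$ is irreducible,
$E\in\rrep(Q)$ by Proposition \ref{irreducible}.

For the second statement, we may assume by duality that $\C$ is $\rep^-(Q)$ or
$\rrep(Q)$. It suffices to show that a right almost split morphism $g:E\to Z$
of $\C$ remains so in $\rep(Q)$. Given a non-retraction $v:X\to Z$, choose a
finite $F$ such that $v_F$ is not a retraction, and write $v=v'w$ as in Lemma
\ref{approx}. Then $v'$ is a non-retraction in $\C$, so $v'$ and $v$ factor
through $g$.
\end{proof}

\begin{Theo}[Paquette]\label{components}
The quivers $\Ga^+$, $\Ga^-$ and $\oGa$ are full valued translation subquivers
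of $\Ga_{\rep(Q)}$. The first is successor-closed and the second is
predecessor-closed. Every connected component of $\oGa$ is a connected
component of $\Ga_{\rep(Q)}$.
\end{Theo}

\begin{proof}
By Proposition \ref{irreducible} and its dual, $\irr(X,Y)$ is the same in each
of the three subcategories as in $\rep(Q)$, the quivers $\Ga^-$ and $\oGa$ are
predecessor-closed, and $\Ga^+$ and $\oGa$ are successor-closed. The
translations agree by Proposition \ref{sequences}.
\end{proof}

That $\Ga^+$ is a full valued translation subquiver of $\Ga_{\rep(Q)}$ goes
back to \cite[Section 3]{BLP}. From now on, $\tau$ is the translation of
$\rep(Q)$.

\section{Irreducible morphisms in $\rrep(Q)$}

This section locates the arrows of $\oGa$. We use the classical factorization
of a morphism of short exact sequences through a pushout
\cite[Chapter III]{ML}. Testing irreducibility against such diagrams is an idea
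of Auslander and Reiten \cite[(2.7)]{AR}.

\begin{Prop}\label{dichotomy}
If $f:M\to N$ is an irreducible morphism between indecomposable objects of
$\rrep(Q)$, then $M\in\rep^-(Q)$ or $N\in\rep^+(Q)$.
\end{Prop}

\begin{proof}
Let $F$ be a core of $M$ and of $N$. Choose a finite set $G\supseteq F$ such
that $N_{F^+}$ has a presentation by the $P_x$ with $x\in G$, and $M_{F^-}$ has
a co-presentation by the $I_x$ with $x\in G$. By \eqref{yoneda}, if a morphism
$\varphi$ is bijective at the vertices of $G$, then
\begin{equation}\label{invert}
\Hom(N_{F^+},\varphi)\ \text{ and }\ \Hom(\varphi,M_{F^-})\ \text{ are bijective.}
\end{equation}
Consider the sub-representations
$$U=M_{Q\setminus G^-}\subseteq M,\qquad L=N_{G^+}\subseteq N.$$
By Proposition \ref{basic}(3), it is enough to prove that $U=0$ or $L=N$. Since
$\supp U\subseteq F^+\subseteq G^+$, we have $f(U)\subseteq L$. The pushout $X$
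of $M\leftarrow U\to L$ therefore gives a commutative diagram with exact rows
$$\xymatrix@R=16pt{
0\ar[r]&U\ar[r]\ar[d]&M\ar[r]\ar[d]^{u}&M/U\ar[r]\ar@{=}[d]&0\\
0\ar[r]&L\ar[r]^{i}\ar@{=}[d]&X\ar[r]^-{p}\ar[d]^{v}&M/U\ar[r]\ar[d]&0\\
0\ar[r]&L\ar[r]&N\ar[r]&N/L\ar[r]&0}$$
in which $vu=f$. By Proposition \ref{irreducible}, $f$ is irreducible in
$\rep(Q)$, so $u$ is a section or $v$ is a retraction.

Suppose that $ru=1$. The morphism $ri:L\to M$ extends to a morphism
$h:N\to M$. Indeed, $L=N$ on $F^+$; on $F^-$ we apply \eqref{invert} to
$L_{F^-}\to N_{F^-}$; and the two pieces glue by Proposition \ref{basic}(2).
Then $hf=ru=1$ on $U$, that is, $1-hf$ vanishes on $U$. But $1-hf$ is
invertible, because $f$ is not a section and $\End(M)$ is local. Hence $U=0$.

Suppose that $vs=1$. The morphism $ps:N\to M/U$ lifts to a morphism
$h:N\to M$. Indeed, $M/U=M$ on $F^-$; on $F^+$ we apply \eqref{invert} to
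$M_{F^+}\to(M/U)_{F^+}$; and the pieces glue as before. Then $fh=vs=1$ modulo
$L$, that is, the automorphism $1-fh$ of $N$ has its image in $L$. Hence $L=N$.
\end{proof}

As in \cite{Pa2}, a vertex of $\oGa$ lying in neither $\Ga^+$ nor $\Ga^-$ is
called \emph{doubly-infinite}.

\begin{Cor}\label{arrows}
Let $M\to N$ be an arrow of $\oGa$ lying in neither $\Ga^+$ nor $\Ga^-$. Then
$M$ and $N$ are infinite dimensional, and either $M\in\Ga^-$ and $N$ is
doubly-infinite, or $M$ is doubly-infinite and $N\in\Ga^+$.
\end{Cor}

\begin{proof}
Theorem \ref{components} gives $M\notin\Ga^+$ and $N\notin\Ga^-$, so both are
infinite dimensional. An irreducible morphism being injective or surjective,
$\supp M\cap\supp N$ is infinite. By \eqref{supports} and Proposition
\ref{dichotomy}, exactly one of $M\in\Ga^-$ and $N\in\Ga^+$ holds.
\end{proof}

\section{The Auslander-Reiten components of $\rrep(Q)$}

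Throughout this section, $Q$ is connected and infinite. A component of $\oGa$
is \emph{preprojective} if it contains some $P_x$, \emph{preinjective} if it
contains some $I_x$, and \emph{regular} otherwise. We find the components by
asking which vertices must be added to a component of $\Ga^+$.

\begin{Lemma}\label{nothing}
A component of $\Ga^+$ without pseudo-projective vertices is a component
of~$\oGa$.
\end{Lemma}

\begin{proof}
It is successor-closed by Theorem \ref{components}. Let $Y\to Z$ be irreducible
with $Z$ in the component. If $Z=P_x$, this morphism is not surjective, so it
factors through $\rad P_x\in\rep^+(Q)$, and $Y$ is a summand of $\rad P_x$.
Otherwise, $Y$ is a summand of an extension of $Z$ by the finite dimensional
representation $\tau Z$. In both cases $Y\in\rep^+(Q)$.
\end{proof}

The component in Theorem \ref{BLP2}(1) has no pseudo-projective vertex, since
the translation of $\Ga^+$ is defined at all of its vertices except the $P_x$.
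So the lemma and its dual give the following.

\begin{Theo}[Paquette]\label{nonregular}
The quiver $\oGa$ has a unique preprojective component $\mathcal P$ and a
unique preinjective component $\mathcal I$.
\begin{enumerate}[$(1)$]
\item The $P_x$ form a left-most section of $\mathcal P$. If $Q$ has no
right-infinite path, then $\mathcal P\cong\N Q^{\rm op}$. Otherwise,
$\mathcal P$ is a predecessor-closed subquiver of $\N Q^{\rm op}$ whose
infinite dimensional vertices form a right-most section.
\item The $I_x$ form a right-most section of $\mathcal I$. If $Q$ has no
left-infinite path, then $\mathcal I\cong\N^- Q^{\rm op}$. Otherwise,
$\mathcal I$ is a successor-closed subquiver of $\N^- Q^{\rm op}$ whose
infinite dimensional vertices form a left-most section.
\end{enumerate}
\end{Theo}

For the regular components, we need to know the arrows at a doubly-infinite
vertex; compare \cite[Lemma 5.3]{Pa2}, from which the dimension count below is
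taken. More general uniqueness statements for arrows appear in \cite{Pa3}.

\begin{Lemma}\label{apex}
Let $0\to T\to E\to Z\to0$ be almost split with $T$ and $Z$ infinite
dimensional. Then $E$ has exactly one doubly-infinite summand $D$. The only
arrows at $D$ are $T\to D\to Z$, and both are trivially valued.
\end{Lemma}

\begin{proof}
Since $T\notin\rep^+(Q)$, some indecomposable summand $D$ of $E$ is not in
$\rep^+(Q)$. It is doubly-infinite by Corollary \ref{arrows}. For any such
summand, the irreducible morphism $g:D\to Z$ obtained from $E\to Z$ is not
injective, by Proposition \ref{basic}(3), so it is surjective. By
\eqref{supports}, there is a vertex $x$ with $T(x)=0\neq Z(x)$, and there
$\dim E(x)=\dim Z(x)$. Hence $D$ is unique and has multiplicity one, so that
$\dim_{k_D}\irr(D,Z)=1$.

Let $g':D\to Z'$ be any irreducible morphism with $Z'$ indecomposable. By
Corollary \ref{arrows}, $Z'$ is infinite dimensional and lies in $\rep^+(Q)$.
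The image $Y$ of $(g,g'):D\to Z\oplus Z'$ lies in $\rep^+(Q)$ by Proposition
\ref{basic}(3). So $D\to Y$ is not a section, and the projections $Y\to Z$ and
$Y\to Z'$ are retractions. The first gives $Y=Z\oplus K$ with
$K\cong g'(\Ker g)$. As $\Ker g$ embeds in $T$, the representation $K$ is
finite dimensional by \eqref{supports}. Write the second as
$(\theta,\kappa):Z\oplus K\to Z'$. Since $\kappa$ is not a retraction and
$\End(Z')$ is local, $\theta$ is a retraction, hence an isomorphism. Moreover,
$g'-\theta g$ factors through $K$, so it lies in $\rad^2(D,Z')$. Thus $D\to Z$
is the only arrow starting at $D$, and $\dim_{k_Z}\irr(D,Z)=1$. The statements
on $T\to D$ are dual.
\end{proof}

\begin{Theo}[Paquette]\label{regular}
For a regular component $\Ga$ of $\oGa$, exactly one of the following holds.
\begin{enumerate}[$(1)$]
\item All vertices are finite dimensional, and $\Ga$ is $\Z\A_\infty$.
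\item There are infinite dimensional vertices, all in $\rep^+(Q)$, and $\Ga$ is
$\N^-\A_\infty$ with a left-infinite path as its right-most section.
\item There are infinite dimensional vertices, all in $\rep^-(Q)$, and $\Ga$ is
$\N\A_\infty$ with a right-infinite path as its left-most section.
\item There is exactly one doubly-infinite vertex, and $\Ga$ is a finite wing.
\end{enumerate}
\end{Theo}

\begin{proof}
The four cases exclude one another. Since $\Ga$ is regular, each of its
vertices in $\Ga^-$ is the translate of a vertex in $\Ga^+$. So if $\Ga$ misses
$\Ga^+$, it also misses $\Ga^-$. By Proposition \ref{dichotomy} it is then a
single doubly-infinite vertex, and (4) holds. Otherwise, $\Ga$ contains a
component $\Delta$ of $\Ga^+$, to which Theorem \ref{BLP2}(2) applies. If
$\Delta$ has no pseudo-projective vertex, then $\Ga=\Delta$ by Lemma
\ref{nothing}, and (1) or (2) holds.

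There remains the case $\Delta=\W_n$, where we show that $\Ga\cong\W_{n+1}$.
By Theorem \ref{BLP1} and Proposition \ref{sequences}, a vertex of $\Delta$ is
finite dimensional exactly when it starts an almost split sequence of
$\rep^+(Q)$, and is pseudo-projective exactly when it ends none. So $[i,j]$ is
finite dimensional if and only if $j<n$, and pseudo-projective if and only if
$i=1$. Put
$$[0,j]=\tau[1,j+1]\qquad(0\le j<n).$$
These are distinct infinite dimensional vertices of $\Ga^-$. If $n$ is finite,
let $[0,n]$ be the doubly-infinite vertex given by Lemma \ref{apex} for
$Z=[1,n]$. Let $\Sigma$ be the full subquiver of $\Ga$ on $\Delta$ and these
new vertices.

We first list the immediate predecessors $Y$ of $[1,j]$. If $Y\in\Ga^+$, then
$Y\in\Delta$, so $j\ge2$ and $Y=[1,j-1]$. If $Y\in\Ga^-\setminus\Ga^+$, then
$Y$ is the translate of a pseudo-projective immediate successor of $[1,j]$, so
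$j<n$ and $Y=[0,j]$. If $Y$ is doubly-infinite, then $j=n$ by Corollary
\ref{arrows}, and $Y=[0,n]$. All the arrows so listed exist and are trivially
valued, by the mesh property and Lemma \ref{apex}.

By the mesh property again, the arrows starting at $[0,j-1]=\tau[1,j]$ are
trivially valued, and go to $[0,j]$ and, when $j\ge2$, to $[1,j-1]$. The arrows
starting in $\Delta$ stay in $\Delta$, and for finite $n$ the only arrow
starting at $[0,n]$ goes to $[1,n]$. No $[0,j]$ has a translate, by Proposition
\ref{sequences}. Therefore $\Sigma$ is successor-closed, and is $\W_{n+1}$ with
all indices lowered by one.

Finally, $\Sigma$ is predecessor-closed. At a vertex of $\Delta$, this follows
from the mesh property, since its translate is in $\Sigma$. At $[0,n]$, it is
Lemma \ref{apex}. If $Y\to[0,j]$ is an arrow with $j<n$, then $Y\in\Ga^-$, so
$Y=\tau Z$ for an immediate successor $Z\in\Ga^+$ of $[0,j]$. Then
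$Z\in\Sigma\cap\Ga^+=\Delta$, and $Y\in\Sigma$. Hence $\Ga=\Sigma$, which gives
(3) if $n=\infty$ and (4) if $n$ is finite.
\end{proof}

By Theorem \ref{components}, Theorems \ref{nonregular} and \ref{regular}
describe every connected component of $\Ga_{\rep(Q)}$ that contains an object
of $\rrep(Q)$.

\end{document}
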